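# Quotients of three-dimensional small covers: a proof by erasing circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorchakov proved that the quotient of an orientable three-dimensional small cover by an orientation-preserving involution in $\mathbb Z_2^3$ is a connected sum of copies of $S^2\times S^1$. We give a direct proof that uses no branched coverings. The quotient is determined by a system of disjoint circles on the boundary of the polytope. Erasing an innermost circle removes one tube $S^2\times[-1,1]$, and when no circles remain, two 3-spheres are left. We also derive Gorchakov's description of the branch link from explicit coordinates.

## 1. Introduction

Let $P\subset\mathbb R^3$ be a simple convex 3-polytope. A *characteristic function* assigns to each facet $F$ a vector $\lambda(F)\in\mathbb Z_2^3$, so that the three vectors at each vertex form a basis. For $p\in P$, let $G_p$ be the span of the vectors $\lambda(F)$ with $p\in F$. The associated *small cover* is

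$$
X=(P\times\mathbb Z_2^3)/\sim,\qquad (p,h)\sim(p,h')\iff h-h'\in G_p,
$$

with $\mathbb Z_2^3$ acting on the second factor. Every three-dimensional small cover is equivariantly homeomorphic to one of these [DJ, Proposition 1.8], so we take this as the definition.

Near a point over $p$, the copies of $P$ fit together like the regions cut out by coordinate planes. The vectors $\lambda(F)$ with $p\in F$ act as the reflections in those planes. The space $X$ is a closed connected 3-manifold.

Throughout, $X$ is orientable and $g\in\mathbb Z_2^3$ is a nonzero element that preserves orientation. Label each edge $F\cap F'$ by $\lambda(F)+\lambda(F')$. Call the edges labelled $g$ *chords*, and let $C$ be the union of the other edges.

**Theorem 1** (Gorchakov [G, Theorem 1 and §3]). *The graph $C$ consists of $k\ge1$ disjoint cycles, which together contain all vertices of $P$, and*

$$
X/g\cong \#_{k-1}(S^2\times S^1).
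$$

The empty connected sum is $S^3$. In particular, $X/g\cong S^3$ exactly when $C$ is a Hamiltonian cycle. In that case Gorchakov also gives a diagram of the branch link of $X\to X/g$. This is Theorem 2, stated and proved in §4.

### Previous work

Mednykh [M] and Vesnin–Mednykh [VM] obtained the quotient $S^3$ from a Hamiltonian cycle in a right-angled polytope. Independently of Gorchakov, Erokhovets [E2, Theorem 11.5] determined when the quotient is $S^3$, for a larger class of manifolds.

The only proof of Theorem 1 for all $k$ that I know in the literature is Gorchakov's. Writing $G$ for the orientation-preserving subgroup of $\mathbb Z_2^3$, it has five steps.

1. Show that $X/G\cong S^3$.
2. Show that $X/g$ is a manifold and that $X/g\to X/G$ is a piecewise linear branched covering. This uses the slice theorem and the triangulation theorems of Illman and Moise.
3. Identify the branch set as a trivial link.
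4. Quote the uniqueness of the double cover of $S^3$ branched along a given link.
5. Quote the identification of that cover for the trivial link.

### What is new

The contribution of this note is a proof of Theorem 1 that needs none of these five steps. It is an induction on the number of circles, starting from zero circles, a case that no small cover realizes. The inductive step is the identity

$$
\bigl(D^2\cup_{\partial D^2}D^2\bigr)\times\bigl([0,1]\cup_{0}[0,1]\bigr)=S^2\times[-1,1].
$$

This identity produces the summands $S^2\times S^1$, which in [G] come from the quoted step 5. The same induction shows that $X/g$ is a manifold and settles the Hamiltonian case.

Several ingredients have earlier sources.

- Describing a quotient by reducing $\lambda$ modulo a subgroup is standard; see [E2, §1].
- The fact about orientations used in §3.2 is due to Nakayama and Nishimura [NN]. We include its one-line proof.
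- Cutting $P$ along a disc that lifts to spheres is the device behind Erokhovets's connected-sum formula [E1, §3]; compare also [E2, §10]. An induction based on splitting the circles into two nonempty families would need such a formula and a separate treatment of $k=1$. Erasing one circle at a time needs neither.
- The quarter-space model in §4 appears in Erokhovets's study of these links [E3, §2]. I claim no novelty for it, and it is not used for Theorem 1.

## 2. Standard facts

In §§2–3 all spaces and maps are piecewise linear. We use three elementary facts [RS]:

- A polygonal circle divides a 2-sphere into two discs.
- A boundary circle of a surface has a collar.
- A homeomorphism between the boundaries of two balls extends over the balls, by coning.

To *add a tube* to a closed 3-manifold $M$ is to remove the interiors of two disjoint balls and glue in $S^2\times[-1,1]$ along the two boundary spheres. The result is again a closed 3-manifold. If the balls lie in different components, this operation is by definition the connected sum of those components. For connected $M$ we use the usual description of a handle [H, Chapter 3]:

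**(T)** *If $M$ is connected and the result of adding a tube is orientable, then the result is $M\#(S^2\times S^1)$.*

Indeed, enclose the two balls in a larger ball. The boundary of that ball splits off a summand which is $S^3$ with a tube. This summand is an orientable $S^2$-bundle over the circle, hence $S^2\times S^1$.

## 3. Proof of Theorem 1

### 3.1. Erasing circles

A *two-colouring* of $\partial P$ is a decomposition $\partial P=A\cup B$ into compact polyhedral surfaces, possibly empty or disconnected, with

$$
A\cap B=\partial A=\partial B.
$$

Its *circles* are the components of $A\cap B$. They may be nested in any way.

Let $Y(A,B)$ be obtained from four copies of $P$, indexed by pairs of signs $(\varepsilon,\delta)$, by the gluings

$$
(p,\varepsilon,\delta)\sim(p,-\varepsilon,\delta)\quad(p\in A),
\qquad
(p,\varepsilon,\delta)\sim(p,\varepsilon,-\delta)\quad(p\in B).
$$

Orient the copy $(\varepsilon,\delta)$ by the sign $\varepsilon\delta$. Each of these gluings joins oppositely oriented copies by the identity map. Hence $Y(A,B)$ is orientable whenever it is a manifold.

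**Proposition.** *For a two-colouring with $k$ circles, $Y(A,B)$ is homeomorphic to $S^3\sqcup S^3$ if $k=0$, and to $\#_{k-1}(S^2\times S^1)$ if $k\ge1$.*

*Proof.* If $k=0$, all of $\partial P$ has one colour. The four balls are glued in pairs along their whole boundaries, giving two 3-spheres.

Let $k\ge1$. Among the discs in $\partial P$ bounded by the circles, choose a disc $\Delta$ that is minimal under inclusion. Its interior meets no circle, so by symmetry we may assume $\Delta\subset B$. Erase the circle $\partial\Delta$ by recolouring this disc:

$$
A'=A\cup\Delta,\qquad B'=B\setminus\Delta.
$$

This two-colouring has $k-1$ circles. We show that $Y=Y(A,B)$ is obtained from $Y'=Y(A',B')$ by adding a tube.

Let $R\cong\partial\Delta\times[0,1]$ be a collar of $\partial\Delta$ in $A$. Let $Q$ be the cone over the disc $\Delta\cup R$ from an interior point of $P$. Then $Q$ is a ball bounded by $\Delta$, $R$ and the disc $E=Q\cap\overline{P\setminus Q}$. Identify

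$$
Q=\Delta\times[0,1]
$$

so that $\Delta$ is the bottom, $R$ is the side wall and $E$ is the lid. The collar gives this identification on $\Delta\cup R$, and coning extends it first over $E$ and then over $Q$.

The spaces $Y$ and $Y'$ are identical over $\overline{P\setminus Q}$, because this set misses $\Delta$. Over $Q$ they are as follows.

- **In $Y'$,** the bottom and the wall both lie in $A'$. For each $\delta$, the two cones $(Q,+,\delta)$ and $(Q,-,\delta)$ are glued along their base $\Delta\cup R$. This gives two disjoint balls.

- **In $Y$,** the wall lies in $A$ and the bottom lies in $B$. The $\varepsilon$-gluing doubles the factor $\Delta$ along its boundary, and the $\delta$-gluing doubles the factor $[0,1]$ at $0$. This gives
$$
(\Delta\cup_{\partial\Delta}\Delta)\times([0,1]\cup_0[0,1])=S^2\times[-1,1].
$$

In both cases the boundary of the piece is the part over $E$, where it is attached to the rest of the space. So $Y$ is $Y'$ with a tube added. By induction $Y'$ is a closed manifold, and therefore so is $Y$.

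If $k=1$, the tube joins the two 3-spheres $\delta=+$ and $\delta=-$ that form $Y'$. Thus $Y\cong S^3\#S^3\cong S^3$. If $k\ge2$, then $Y'\cong\#_{k-2}(S^2\times S^1)$ is connected and $Y$ is orientable, so (T) completes the induction. ∎

### 3.2. The two-colouring of a small cover

Let $\xi\colon\mathbb Z_2^3\to\mathbb Z_2$ be the homomorphism that equals $1$ on the elements reversing the orientation of $X$. Each $\lambda(F)$ acts locally as a reflection, so $\xi(\lambda(F))=1$.

Since $\xi(g)=0$, the functional $\xi$ descends to the plane $V=\mathbb Z_2^3/\langle g\rangle$. There it takes the value $1$ on exactly two vectors $a,b$, which form a basis. So every $\lambda(F)$ reduces to $a$ or to $b$. Let $A$ and $B$ be the corresponding unions of facets.

Adjacent facets have different vectors. They therefore have the same colour exactly when their vectors differ by $g$, that is, when their common edge is a chord. Both colours occur at each vertex, because the images of its three vectors span $V$. Hence each vertex lies on exactly one chord and two edges of $C$. It follows that $C$ is a union of $k\ge1$ disjoint cycles through all the vertices, and that $(A,B)$ is a two-colouring with these cycles as its circles.

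Finally, dividing $X$ by $g$ replaces $\mathbb Z_2^3$ by $V$ and each $G_p$ by its image in $V$. Thus $X/g$ consists of four copies of $P$, indexed by $v\in V$. Copy $v$ is glued to copy $v+a$ along $A$, and to copy $v+b$ along $B$. In other words,

$$
X/g=Y(A,B),
$$

and Theorem 1 follows from the Proposition. ∎

## 4. The branch sets

The same model gives Gorchakov's statements about branch sets.

### 4.1. The link of a Hamiltonian cycle

In [G], $\lambda$ is called *Hamiltonian* if there are a Hamiltonian cycle and a basis $\lambda_1,\lambda_2,\lambda_3$ with the following property. The facets on one side of the cycle carry $\lambda_1$ or $\lambda_2$, and those on the other side carry $\lambda_3$ or $\lambda_1+\lambda_2+\lambda_3$. The associated involution is $g=\lambda_1+\lambda_2$. In our notation the cycle is then $C$, its two sides are the discs $A$ and $B$, and $k=1$.

Number the vertices $1,\dots,2l$ along $C$, starting anywhere. The link diagram $L(D_C)$ of [G] is drawn as follows. For each chord $ij$, draw the circle in the plane whose diameter is the segment $[i,j]$ of the horizontal axis. Above the axis, circles of chords in $A$ pass over circles of chords in $B$. Below the axis they pass under.

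**Theorem 2** (Gorchakov [G, Theorem 2]). *If $k=1$, then $X\to X/g\cong S^3$ is a double branched covering whose branch set is the link $L(D_C)$.*

*Proof.* **The fixed set.** A point over $p$ is fixed by $g$ exactly when $g\in G_p$. Recall that $\xi(g)=0$ and $\xi(\lambda(F))=1$. So $g\notin G_p$ if $p$ lies in at most one facet. If $p$ is interior to an edge, then $g\in G_p$ exactly when that edge is a chord. At a vertex $G_p=\mathbb Z_2^3$, and every vertex lies on a chord. Thus the fixed set is the preimage of the chords.

Near a fixed point, $g$ is a nontrivial orientation-preserving product of coordinate reflections. It is therefore the half-turn $(x,w)\mapsto(x,-w)$ of $\mathbb R\times\mathbb C$, with quotient map $(x,w)\mapsto(x,w^2)$. Hence $X\to X/g$ is a double branched covering, and its branch set $L$ is the preimage of the chords in $Y(A,B)$.

**Coordinates.** In $S^3=\mathbb R^3\cup\{\infty\}$ consider the ball

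$$
W=\{(x,y,z):y\ge0,\ z\ge0\}\cup\{\infty\}.
$$

Its boundary consists of two discs: $W_A$, where $y=0$, and $W_B$, where $z=0$. They meet along the $x$-axis together with $\infty$. Map $C$ homeomorphically onto this circle, sending vertex $i$ to $(i,0,0)$.

Send each chord $ij$ of $A$ to the semicircle in $W_A$ with diameter $[i,j]$. The chords are disjoint arcs in a disc, so no two have interlacing endpoints, and the semicircles are also disjoint. Cutting along one arc at a time shows that the two arc systems divide $A$ and $W_A$ into discs with corresponding boundaries. By coning, the map extends to a homeomorphism $A\to W_A$. Do the same for $B$, and cone once more to obtain a homeomorphism $P\to W$, written $p\mapsto(x,y,z)$.

Since $A$ corresponds to $y=0$ and $B$ to $z=0$, the formula

$$
[p,\varepsilon,\delta]\longmapsto(x,\varepsilon y,\delta z),
$$

with $\infty$ sent to $\infty$, defines a continuous bijection $Y(A,B)\to S^3$. By compactness it is a homeomorphism. It carries $L$ to a union of round circles, one with diameter $[i,j]$ for each chord $ij$. The circles from $A$ lie in the plane $y=0$, and those from $B$ lie in the plane $z=0$.

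**The diagram.** Project by $(x,y,z)\mapsto(x,y+z)$, with $z-y$ as height. Each circle projects to the plane circle with the same diameter. Over a point $(x,t)$ of the diagram, a circle from $A$ has height $t$ and a circle from $B$ has height $-t$. So the former passes over when $t>0$ and under when $t<0$. This is the diagram $L(D_C)$. ∎

It does not matter which side of $C$ is called $A$, since a quarter-turn about the $x$-axis exchanges the two planes.

### 4.2. The intermediate covering

For every $k$, Gorchakov also records that $X/g\to X/G\cong S^3$ is a double covering branched along a trivial link with $k$ components. We did not need this, but it too can be read from the model.

The group $G/\langle g\rangle$ is generated by $a+b$, which acts on $Y(A,B)$ by $(\varepsilon,\delta)\mapsto(-\varepsilon,-\delta)$. The quotient consists of two copies of $P$, indexed by $\varepsilon\delta$ and glued along $\partial P$. So it is $S^3$.

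The fixed points of $a+b$ are exactly the points over $A\cap B=C$. Near a point of $C$, the triple $(P;A,B)$ is homeomorphic to a quarter-space with its two faces. In the coordinates $(x,\varepsilon y,\delta z)$ the involution is then a half-turn. So the quotient map is a double covering branched along $C$.

Choose a point of $\partial P\setminus C$. Each circle of $C$ bounds a disc in $\partial P$ missing that point, and any two of these discs are disjoint or nested. Push their interiors into one copy of $P$, pushing larger discs deeper. They become disjoint, so $C$ is a trivial link.
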